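\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\lxr}{\longrightarrow}
\DeclareMathOperator{\pd}{\mathsf{pd}}
\DeclareMathOperator{\id}{\mathsf{id}}
\DeclareMathOperator{\findim}{\mathsf{fin.dim}}
\DeclareMathOperator{\Findim}{\mathsf{Fin.dim}}
\DeclareMathOperator{\gld}{\mathsf{gl.dim}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Add}{\mathsf{Add}}
\DeclareMathOperator{\rad}{\mathsf{rad}}

\begin{document}

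\title[Elementary reductions for the finitistic dimension]
{Elementary proofs of two reductions\\ for the finitistic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green, Psaroudakis and Solberg showed that finiteness of the finitistic
dimension of a bound quiver algebra is unaffected by removing an arrow
that occurs in no relation. We prove this by extending a basis of a
vector space. The argument uses no Gr\"obner bases, cleft extensions,
tensor products or derived functors, and it gives the exact value of the
finitistic dimension. We also give a short proof of their
characterization of arrow removal by trivial extensions. Finally, we show
that their inequality for vertex removal is off by one as originally
stated, and we prove the sharp inequality.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}

Let $\Lambda$ be a finite dimensional algebra over a field. Its
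\emph{finitistic dimension} $\findim\Lambda$ is the least upper bound of
the finite projective dimensions of finitely generated modules. The
question whether this number is always finite was publicized by Bass
\cite{Bass}, and a counterexample has recently been announced
\cite{OpenAI}. To decide finiteness for a given algebra, one tries to
replace the algebra by a smaller one. Classical results of this kind are
due to Fossum--Griffith--Reiten \cite{FGR} for triangular matrix rings,
to Happel \cite{Happel} for recollements of derived categories, and to
Fuller--Saor\'{\i}n \cite{FS} for simple modules of projective dimension
at most one.

Green, Psaroudakis and Solberg \cite{GPS} introduced two reductions that
can be read off from a quiver with relations, \emph{arrow removal} and
\emph{vertex removal}. Arrow removal has since been applied to several
other homological invariants, see for instance \cite{CLMS,EPS,WW}. The
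purpose of this paper is to give an elementary proof of the theorem on
arrow removal, which is \cite[Theorem~A]{GPS}. We prove it in the
following form. Part~(i) is Proposition~\ref{prop:char}, and part~(ii) is
a case of Theorem~\ref{thm:arrow}.

\begin{thmA}\textnormal{(\textsf{Arrow Removal})}
Let $k$ be a field, let $\Lambda=kQ/I$ with $I$ admissible, and let
$a\colon v_e\lxr v_f$ be an arrow of $Q$. Put
$\Gamma=\Lambda/\langle a\rangle$ and $P=\Gamma e\otimes_k f\Gamma$.
\begin{enumerate}[\rm(i)]
\item The arrow $a$ is absent from some minimal generating set of $I$ if
and only if $\Hom_\Gamma(e\Gamma,f\Gamma)=0$ and $\Lambda$ is canonically
isomorphic to the trivial extension $\Gamma\ltimes P$.
\item If these conditions hold, then
\[
\findim\Lambda=\max\{\findim\Gamma,1\}.
\]
In particular, $\findim\Lambda$ is finite exactly when $\findim\Gamma$ is.
\end{enumerate}
\end{thmA}

Here ``canonically'' means that $a$ goes to $(0,e\otimes f)$, while the
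vertices and the other arrows go to their classes in $\Gamma$. The
statement in \cite{GPS} does not specify the isomorphism. With an
arbitrary isomorphism, the ``if'' part holds after a change of
presentation of $\Lambda$. We prove this too, and
Example~\ref{exam:presentation} shows that the change can be necessary.

Several proofs are known. In \cite{GPS}, part~(i) is obtained from
non-commutative Gr\"obner bases, and part~(ii) is deduced from it by means
of cleft extensions of abelian categories. Bravo and Paquette \cite{BP}
prove the equivalence of finiteness by subdividing the arrow and applying
two idempotent reductions. Giatagantzidis \cite{Gia} derives it from a
general theorem on split quotients of artinian rings. He also treats
several arrows at once, and shows that the two dimensions differ by at
most one. Both of these papers use Gr\"obner bases to verify that their
general results apply.

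The shortest route we know in the literature passes through the work of
Cibils, Lanzilotta, Marcos and Solotar \cite{CLMS}. They identify
$\Lambda$ with the tensor algebra $T_\Gamma(P)$, determine when such an
algebra is finite dimensional, and construct a relative bimodule
resolution of length one. This gives~(i). It also gives, for each module
$M$, an exact sequence
\[
0\lxr Me\otimes_k f\Lambda\lxr M\otimes_\Gamma\Lambda\lxr M\lxr 0,
\]
and projective dimensions can then be compared because $\Lambda$ is
projective over $\Gamma$ on both sides. An older relative is Bergman's
theorem on the global dimension of a coproduct of rings over a semisimple
ring \cite{Bergman}, since $\Lambda$ is the coproduct of $\Gamma$ and the
path algebra of the arrow $a$ over the span of the vertices.

Our proof of (ii) needs no description of $\Lambda$ as a
$\Gamma$-bimodule, no induction functor and no resolution of the above
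kind. In particular it does not use~(i). The starting point is that on a
$\Gamma$-module the arrow $a$ may act by any linear map at all. We choose
this map on a basis so that a given surjection becomes $\Lambda$-linear.
Two such choices show that \emph{a submodule of a projective
$\Lambda$-module is projective over $\Lambda$ if and only if it is
projective over $\Gamma$}, and the theorem follows by looking at syzygies.
A third choice gives the vanishing condition in~(i). It is this argument,
rather than the numerical statement, that we offer as new.

The second reduction replaces $\Lambda$ by $e\Lambda e$ for an idempotent
$e$. The inequality in \cite[Theorem~B]{GPS} is the one below without the
summand $1$. In that form it is false, already for the path algebra of a
single arrow. The correct statement is as follows.

\begin{thmB}\textnormal{(\textsf{Vertex Removal})}
Let $e$ be an idempotent in an Artin algebra $\Lambda$, and let $t$ be the
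supremum of $\id_\Lambda S$ over the simple
$\Lambda/\Lambda e\Lambda$-modules $S$. Then
\[
\findim\Lambda\leq\findim e\Lambda e+t+1 .
\]
Equality can occur for any prescribed non-negative values of $t$ and
$\findim e\Lambda e$.
\end{thmB}

Thus the use of vertex removal as a test for finiteness is not affected.
For Theorem~B we claim no new idea. The proof is that of \cite{GPS},
written directly for modules and with one index corrected. The underlying
comparison of resolutions over $\Lambda$ and $e\Lambda e$ goes back to
Auslander, Platzeck and Todorov \cite{APT}.

The paper is arranged as follows. Section~\ref{sec:reps} contains the
lemma from linear algebra on which arrow removal rests.
Section~\ref{sec:arrow} has two subsections, which prove parts (ii) and
(i) of Theorem~A. Section~\ref{sec:vertex} proves the inequality of
Theorem~B, and Section~\ref{sec:examples} gives examples showing that the
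statements cannot be improved. No result from the papers cited above is
used in the proofs.

\subsection*{Conventions and Notation}
Modules are right modules and need not be finitely generated. We write
$\Findim$ for the big finitistic dimension, in which all modules of finite
projective dimension are allowed. Quivers are finite, and $v_e$ is the
vertex of the trivial path $e$. Paths are composed from left to right, so
an arrow $a\colon v_e\lxr v_f$ satisfies $a=eaf$ and acts on a module $M$
as a linear map $Me\lxr Mf$. We use the same letter for an element of a
path algebra and for its residue class. The multiplication in
$\Gamma\ltimes P=\Gamma\oplus P$ is
$(\gamma,p)(\gamma',p')=(\gamma\gamma',\gamma p'+p\gamma')$. All
references to \cite{GPS} are to the arXiv version of August 2018.

\section{Representations and inert arrows}\label{sec:reps}

In this section and the next, $\Lambda=kQ/I$ with $I$ admissible, $A$ is a
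set of arrows of $Q$, and $\Gamma=\Lambda/\langle A\rangle$. Let $Q^*$ be
the quiver obtained by deleting the arrows in $A$. Let $I^*$ be the image
of $I$ under the surjection $kQ\lxr kQ^*$ that sends these arrows to zero.
Then $I^*$ is admissible and $\Gamma=kQ^*/I^*$. We borrow the following
term from \cite{CLMS}.

\begin{defn}
The set $A$ is {\bf inert} if the ideal $I$ is generated by a subset $R$
of $kQ^*$. An arrow $a$ is inert if $\{a\}$ is.
\end{defn}

Since $I$ is finitely generated, every generating set contains a minimal
one. So $A$ is inert precisely when its arrows are absent from some
minimal generating set of $I$.

Suppose that $A$ is inert. Then $R$ also generates $I^*$ in $kQ^*$. Hence
$I=\langle I^*\rangle$, and the inclusion $kQ^*\subseteq kQ$ induces an
algebra homomorphism $\Gamma\lxr\Lambda$, along which we restrict modules.
The $\Lambda$-modules are the representations of $Q$ satisfying the
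relations $R$, and the $\Gamma$-modules are the representations of $Q^*$
satisfying the same relations. Therefore:
\begin{equation}\label{eq:free}
\parbox{0.82\textwidth}{\emph{A $\Lambda$-module is a $\Gamma$-module $M$
together with an arbitrary linear map $Me\lxr Mf$ for each arrow
$v_e\lxr v_f$ in $A$.}}
\end{equation}
A $\Gamma$-linear map between $\Lambda$-modules is $\Lambda$-linear if and
only if it commutes with these additional maps.

\begin{lem}\label{lem:extend}
Assume that $A$ is inert. Let $\pi\colon X\lxr M$ be a $\Gamma$-linear
surjection from a $\Gamma$-module onto a $\Lambda$-module. Let
$Y\subseteq X$ be a $\Gamma$-submodule whose $\Gamma$-action has been
extended to a $\Lambda$-action for which $\pi|_Y$ is $\Lambda$-linear.
Then the $\Gamma$-action on $X$ extends to a $\Lambda$-action for which
$Y$ is a $\Lambda$-submodule and $\pi$ is $\Lambda$-linear.
\end{lem}

\begin{proof}
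Let $a\colon v_e\lxr v_f$ be in $A$. Its action is already given on $Ye$.
Extend a basis of $Ye$ to a basis of $Xe$. Since $\pi$ maps $Xf$ onto
$Mf$, for each new basis vector $x$ we can choose an element $xa\in Xf$
with $\pi(xa)=\pi(x)a$. By \eqref{eq:free}, these choices define the
required $\Lambda$-action.
\end{proof}

\section{Arrow removal and finitistic dimension}\label{sec:arrow}

We first compare projective dimensions over $\Lambda$ and $\Gamma$, and
then determine the structure of $\Lambda$. The two subsections are
independent of each other.

\subsection{Projective dimensions}
We apply Lemma~\ref{lem:extend} twice.

\begin{prop}\label{prop:proj}
Assume that $A$ is inert, and let $M$ be a projective $\Lambda$-module.
\begin{enumerate}[\rm(i)]
\item $M$ is projective over $\Gamma$.
\item If a $\Lambda$-submodule $K$ of $M$ is projective over $\Gamma$,
then it is projective over $\Lambda$.
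\end{enumerate}
\end{prop}

\begin{proof}
(i) Choose a surjection $\pi\colon X\lxr M$ from a free $\Gamma$-module.
Lemma~\ref{lem:extend}, with $Y=0$, makes $\pi$ a map of
$\Lambda$-modules. So $\pi$ splits, and $M$ is a direct summand of $X$
over $\Gamma$.

(ii) Choose a surjection $Y\lxr K$ from a free $\Lambda$-module, and call
its kernel $N$. It splits over $\Gamma$, so as a $\Gamma$-linear map we
may identify it with the projection $N\oplus K\lxr K$. Apply
Lemma~\ref{lem:extend} to
\[
Y=N\oplus K\ \subseteq\ X=N\oplus M
\]
and the projection $\pi\colon X\lxr M$. Then $\pi$ becomes
$\Lambda$-linear, so it has a $\Lambda$-linear section $\sigma$. Since
$\sigma(K)\subseteq\pi^{-1}(K)=Y$, the restriction of $\sigma$ to $K$
splits $Y\lxr K$ over $\Lambda$. Hence $K$ is projective.
\end{proof}

The next result contains Theorem~A~(ii). It also contains the version for
several arrows in \cite[Theorem~4.7]{GPS}, without the vanishing of
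$\Hom$-spaces assumed there.

\begin{thm}\label{thm:arrow}
Assume that $A$ is inert and non-empty. Then every $\Lambda$-module $M$
satisfies
\begin{equation}\label{eq:pd}
\pd_\Gamma M\leq\pd_\Lambda M\leq\max\{\pd_\Gamma M,1\}.
\end{equation}
Moreover $\findim\Lambda=\max\{\findim\Gamma,1\}$, and the same equality
holds for $\Findim$ and for $\gld$.
\end{thm}

\begin{proof}
Take a projective resolution $P_\bullet\lxr M$ over $\Lambda$. By
Proposition~\ref{prop:proj}~(i), it is also a projective resolution over
$\Gamma$, which gives the first inequality. If $\pd_\Gamma M\leq n$ with
$n\geq1$, then the $n$-th syzygy $K\subseteq P_{n-1}$ is projective over
$\Gamma$. By Proposition~\ref{prop:proj}~(ii) it is projective over
$\Lambda$, so $\pd_\Lambda M\leq n$. This proves \eqref{eq:pd}.

Every $\Gamma$-module is the restriction of a $\Lambda$-module, namely the
one on which $A$ acts as zero. Over both algebras, finitely generated
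means finite dimensional. Thus \eqref{eq:pd} yields
\[
\findim\Gamma\leq\findim\Lambda\leq\max\{\findim\Gamma,1\},
\]
and likewise for $\Findim$ and $\gld$.

It remains to find a finitely generated $\Lambda$-module of projective
dimension one. Let $a\colon v_e\lxr v_f$ be in $A$. The kernel of
$e\Lambda\lxr e\Gamma$ contains $a\neq0$. So $e\Gamma$ is a non-zero
proper quotient of the indecomposable module $e\Lambda$, and it is not
projective over $\Lambda$. By \eqref{eq:pd} we get
$\pd_\Lambda e\Gamma=1$.
\end{proof}

\subsection{Trivial extensions}
We begin with the vanishing condition in Theorem~A~(i). Recall that
$\Hom_\Gamma(e\Gamma,f\Gamma)\simeq f\Gamma e$.

\begin{lem}\label{lem:vanish}
If $A$ is inert and $a\colon v_e\lxr v_f$ lies in $A$, then
$f\Gamma e=0$.
\end{lem}

\begin{proof}
Suppose that $0\neq p\in f\Gamma e$, and let $M=f\Gamma$. By
\eqref{eq:free}, we can make $M$ into a $\Lambda$-module on which $a$
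sends $p\in Me$ to $f\in Mf$. Then $p\cdot(ap)=fp=p$. But $ap$ lies in the
ideal of $\Lambda$ generated by the arrows, so it is nilpotent. This is a
contradiction.
\end{proof}

Now let $A=\{a_i\colon v_{e_i}\lxr v_{f_i}\}_{i=1}^s$ be any set of
arrows, and put $P=\bigoplus_{i=1}^s\Gamma e_i\otimes_k f_i\Gamma$. Define
an algebra homomorphism
\[
\varphi\colon kQ\lxr\Gamma\ltimes P,\qquad
\varphi(x)=(x,0)\ \text{ for } x\in kQ^*,\qquad
\varphi(a_i)=(0,e_i\otimes f_i).
\]
It is surjective, since the elements $e_i\otimes f_i$ generate the
bimodule $P$. To say that $\Lambda$ is canonically isomorphic to
$\Gamma\ltimes P$ is to say that $\Ker\varphi=I$.

\begin{lem}\label{lem:kernel}
If $f_i\Gamma e_j=0$ for all $i$ and $j$, then
$\Ker\varphi=\langle I^*\rangle$.
\end{lem}

\begin{proof}
Put $\Lambda'=kQ/\langle I^*\rangle$. As $\varphi(I^*)=0$, the map
$\varphi$ induces $\overline\varphi\colon\Lambda'\lxr\Gamma\ltimes P$.
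Using the natural homomorphism $\Gamma\lxr\Lambda'$, define a map of
$\Gamma$-bimodules $\psi\colon\Gamma\ltimes P\lxr\Lambda'$ by
\[
\psi(\gamma,0)=\gamma,\qquad
\psi(0,x\otimes y)=xa_iy\quad\text{for }
x\otimes y\in\Gamma e_i\otimes_k f_i\Gamma .
\]
We have $a_i\Gamma a_j=a_i(f_i\Gamma e_j)a_j=0$, so $\psi(P)^2=0$, and
$\psi$ is an algebra homomorphism. The composite $\psi\overline\varphi$
fixes all vertices and arrows, so it is the identity. Hence
$\overline\varphi$ is injective.
\end{proof}

We can now prove Theorem~A~(i), together with its variant for arbitrary
isomorphisms.

\begin{prop}\label{prop:char}
Let $A$ consist of a single arrow $a\colon v_e\lxr v_f$.
\begin{enumerate}[\rm(i)]
\item The arrow $a$ is inert if and only if $f\Gamma e=0$ and
$\Ker\varphi=I$.
\item Suppose that $f\Gamma e=0$ and that there is some algebra
isomorphism $\Lambda\simeq\Gamma\ltimes P$. Then $\Lambda$ has an
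admissible presentation $kQ/I'$ in which $a$ is inert and the removal of
$a$ again gives $\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If $a$ is inert, then $f\Gamma e=0$ by Lemma~\ref{lem:vanish}, and
$\Ker\varphi=\langle I^*\rangle=I$ by Lemma~\ref{lem:kernel}. Conversely,
if $f\Gamma e=0$ and $\Ker\varphi=I$, then $I=\langle I^*\rangle$ by
Lemma~\ref{lem:kernel}, so $a$ is inert.

(ii) Take $I'=\langle I^*\rangle$, which equals $\Ker\varphi$ by
Lemma~\ref{lem:kernel}. Then $kQ/I'\simeq\Gamma\ltimes P\simeq\Lambda$,
the arrow $a$ is inert, and $kQ/(I'+\langle a\rangle)=\Gamma$. The ideal
$I'$ lies in the square of the arrow ideal because $I^*$ does. It contains
all sufficiently long paths because $\varphi$ sends the arrows into the
nilpotent ideal $(\rad\Gamma)\oplus P$. So $I'$ is admissible.
\end{proof}

\begin{rem}
Lemma~\ref{lem:kernel} also gives the description for several arrows in
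\cite[Proposition~4.4~(iii)]{GPS}. If $A$ is inert and
$f_i\Lambda e_j=0$ for all $i$ and $j$, then the quotients $f_i\Gamma e_j$
vanish as well. Hence $\Ker\varphi=\langle I^*\rangle=I$ and
$\Lambda\simeq\Gamma\ltimes P$.
\end{rem}

\section{Vertex removal and finitistic dimension}\label{sec:vertex}

In this section $\Lambda$ is an Artin algebra and $e$ is an idempotent.
The simple $\Lambda/\Lambda e\Lambda$-modules are the simple
$\Lambda$-modules $S$ with $Se=0$. Let $t$ be the supremum of their
injective dimensions over $\Lambda$, with $t=-1$ if there are none. Write
$\Add e\Lambda$ for the category of direct summands of direct sums of
copies of $e\Lambda$.

We use two standard facts. First, a projective module lies in
$\Add e\Lambda$ if and only if it has no simple quotient $S$ with $Se=0$.
Second, the exact functor $M\mapsto Me$ restricts to an equivalence from
$\Add e\Lambda$ to the category of projective $e\Lambda e$-modules.

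\begin{thm}\label{thm:vertex}
We have $\findim\Lambda\leq\findim e\Lambda e+t+1$, and the same
inequality holds for $\Findim$.
\end{thm}

\begin{proof}
We may assume that $t$ is finite. Let $M$ be a module of finite projective
dimension $n>t+1$, with minimal projective resolution $P_\bullet\lxr M$.
If $S$ is simple with $Se=0$ and $i>t$, then minimality gives
\[
\Hom_\Lambda(P_i,S)\simeq\Ext^i_\Lambda(M,S)=0 .
\]
So $P_{t+1},\dots,P_n$ lie in $\Add e\Lambda$. With $L=\Omega^{t+1}(M)$,
the sequence
\[
0\lxr P_ne\lxr P_{n-1}e\lxr\cdots\lxr P_{t+1}e\lxr Le\lxr0
\]
is therefore a projective resolution over $e\Lambda e$. The map
$P_ne\lxr P_{n-1}e$ does not split, since otherwise $P_n\lxr P_{n-1}$
would split and $\pd_\Lambda M<n$. Hence $\pd_{e\Lambda e}Le=n-t-1$. If
$M$ is finitely generated, then so is $Le$. Both inequalities follow.
\end{proof}

\begin{rem}
The missing summand in \cite{GPS} can be traced to the proof of
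Theorem~5.8 of that paper. The tail of the resolution considered there
begins in degree $t+1$. It therefore resolves the $(t+1)$-st syzygy, but
it is counted as a resolution of the $t$-th.
\end{rem}

\section{Examples}\label{sec:examples}

Our first example shows that the number $1$ in Theorem~\ref{thm:arrow} is
needed.

\begin{exam}
Let $Q$ have at least one arrow and no oriented cycles, let $I=0$, and let
$A$ be the set of all arrows. Then $\Gamma$ is semisimple, and
Proposition~\ref{prop:proj} becomes the familiar fact that $kQ$ is
hereditary. Here $\findim\Gamma=0$ and $\findim\Lambda=1$.
\end{exam}

The next example shows that, for a fixed presentation, the isomorphism in
Theorem~A~(i) cannot be an arbitrary one.

\begin{exam}\label{exam:presentation}
Let $Q$ have two arrows $a,b\colon1\lxr2$ and one arrow $c\colon2\lxr3$,
and let $I=\langle bc-ac\rangle$. This ideal is one-dimensional, so $a$
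occurs in every generating set. Removing $a$ gives
$\Gamma=kQ^*/\langle bc\rangle$, and $e_2\Gamma e_1=0$. By
Lemma~\ref{lem:kernel},
\[
\Gamma\ltimes(\Gamma e_1\otimes_k e_2\Gamma)\simeq kQ/\langle bc\rangle .
\]
The automorphism of $kQ$ given by $b\mapsto b-a$ carries
$\langle bc\rangle$ onto $I$. Thus $kQ/I$ is isomorphic to the trivial
extension, although $a$ is not inert for $I$.
\end{exam}

The last example completes the proof of Theorem~B.

\begin{exam}\label{exam:sharp}
Let $\Lambda_n$ be the path algebra of
\[
0\lxr1\lxr\cdots\lxr n
\]
modulo all paths of length two. Its simple modules satisfy
$\Omega(S_i)=S_{i+1}$ for $i<n$, and $S_n$ is projective. So
$\pd S_i=n-i$, and dually $\id S_i=i$. In particular
$\findim\Lambda_n=\gld\Lambda_n=n$.

Given integers $d,t\geq0$, let $n=d+t+1$ and $e=e_{t+1}+\dots+e_n$. Then
$e\Lambda_ne\simeq\Lambda_d$ has finitistic dimension $d$. The simple
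modules annihilated by $e$ are $S_0,\dots,S_t$, and the largest of their
injective dimensions is $t$. Hence
\[
\findim\Lambda_n=\findim e\Lambda_ne+t+1 .
\]
So the bound of Theorem~\ref{thm:vertex} is attained for all $d$ and $t$,
and the bound without the summand $1$ fails for each of these algebras.
\end{exam}

\end{document}
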